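\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\renewcommand{\qedsymbol}{Q.E.D.}
\newcommand{\D}{\partial\hskip-2.2mm/}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cP}{\mathcal P}
\newcommand{\cN}{\mathcal N}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\e}{\epsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Energy identity for Dirac equations]{A sharp criterion for the energy identity\\ of nonlinear Dirac equations\\ on degenerating Riemann surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

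\begin{abstract}
The energy identity for cubic Dirac equations is known on spin surfaces that degenerate with Neveu--Schwarz nodes only. We settle the case of Ramond nodes for variable coefficients: such a node can absorb energy if and only if an ordinary differential equation attached to the nonlinearity at the node is recurrent. For every nontrivial variational equation with constant coefficients, any prescribed amount of energy is lost along every degeneration that has a Ramond node. We also obtain the corresponding classification for surfaces of unbounded genus.
\end{abstract}
\maketitle

\section{Introduction}

Let $M$ be a closed Riemann surface with a spin structure and Dirac operator $\D$. We study the conformally invariant system
\begin{equation}\label{dirac}
\D\psi^i=H^i_{jkl}\la\psi^j,\psi^k\ra\psi^l,\qquad i=1,\dots,n,
\end{equation}
for an $n$-tuple of spinors, with energy $E(\psi)=\int_M|\psi|^4$. For $n=1$ it describes surfaces of prescribed mean curvature in $\R^3$, and $E$ is the area. When $H$ is a curvature tensor, it is the spinor equation of a Dirac-harmonic map with curvature term along a constant map.

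Chen, Jost and Wang \cite[Theorem 4.2]{CJW} proved the \emph{energy identity} on a fixed surface. Along a subsequence of solutions with $E(\psi_m)\le\Lambda$, the energy converges to that of the weak limit plus that of finitely many bubbles. They assumed that $\sup|H|\sqrt\Lambda$ is small. C.~Wang \cite{W} then proved the regularity of weak solutions. Zhu \cite{Z2} removed the smallness assumption, and for constant coefficients he extended the identity to degenerating surfaces all of whose nodes are of Neveu--Schwarz type. Chen, Chen and Zhu \cite{CCZ} recently treated higher dimensions. The neck analysis in these results needs the Dirac operator of the cross-section to be invertible. This fails at a node of the other type, a Ramond node. The same obstacle was pointed out for Dirac-harmonic maps in \cite{Z1}.

To treat all nodes we write the equation in complex form. In a conformal coordinate $z=x+iy$, a spinor is a pair $(\psi_1,\psi_2)$, and $\D\psi=2(\bar\partial\psi_2,-\partial\psi_1)$. Both $\psi_2$ and $\bar\psi_1$ are sections of the square root $S$ of the canonical bundle given by the spin structure. Put $D=\partial_x+i\partial_y$, $N=2n$ and $f=(\psi_2^i,\bar\psi_1^i)_{i\le n}$. Then \eqref{dirac} becomes an equation
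\begin{equation}\label{eq}
Df=P(f),\qquad P(a)^i=C^i_{jkl}\,a^j\bar a^k\bar a^l,
\end{equation}
for a section $f\sqrt{dz}$ of $S\otimes\C^N$. Let $\cP$ be the space of all such maps $P$, with complex $C^i_{jkl}$ and with the norm $|P|=\max_{|a|=1}|P(a)|$. These are exactly the homogeneous cubic maps for which \eqref{eq} is conformally invariant. We fix any $N\ge2$ and allow the coefficient $P$ to be a continuous map $M\to\cP$. This includes \eqref{dirac} and the equations for surfaces in Lie groups from \cite[Section 5]{CJW}.

On a Ramond cylinder, the rotationally invariant solutions satisfy $\dot a=P(a)$. An \emph{$\e$-orbit} of $P\in\cP$ is a Lipschitz curve $a:[t_1,t_2]\to\C^N\setminus\{0\}$ with
\begin{equation}\label{orbit}
|\dot a-P(a)|\le\e|a|^3\quad\text{a.e.}
\end{equation}
It is \emph{closed} if $t_1<t_2$ and $a(t_1)=a(t_2)$. We call $P$ \emph{recurrent} if it has a closed $\e$-orbit for every $\e>0$. This is a scale invariant version of Conley's chain recurrence \cite{Co}.

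Our main result, Theorem \ref{main}, concerns an arbitrary degenerating sequence of fixed genus. It says that \emph{energy can be lost at a node if and only if the node is of Ramond type and the limiting coefficient there is recurrent}. It also identifies the lost energy. No variational structure is assumed.

In the ``if'' part of that theorem the coefficients are allowed to vary in $\cP$. For variational equations this freedom is not needed. Theorem \ref{loss} shows that every nontrivial variational equation \eqref{dirac} with constant coefficients loses any prescribed amount of energy along \emph{every} degeneration with a Ramond node. For these equations Zhu's hypothesis is therefore necessary as well as sufficient. We do not decide whether every recurrent $P$ loses energy without being perturbed. Finally, Theorem \ref{genus} removes the bound on the genus. The identity is then stable under small perturbations of the coefficient only if Stokes' theorem excludes all nontrivial solutions. Examples are given in Section 7.

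Several of our tools are classical. We extract bubbles as Solimini \cite{So} does. We separate decaying, neutral and growing modes as in Merle and Zaag \cite{MZ}. In Section 5 we use the dual action of Clarke and Ekeland \cite{CE}, which was applied to Dirac equations in \cite{A,I}. The invariant solutions of $\D\psi=|\psi|^2\psi$ on flat tori, which describe round cylinders, are well known; see \cite{A}.

\section{Local energy identity}

The results of this section are known for \eqref{dirac}; see \cite{CJW,W,Z2}. We prove them in the generality needed here. Let $B_r\subset\C$ be the disk of radius $r$ and let $B=B_1$. The operator $\cC u=\frac1{2\pi z}*u$ inverts $D$. Solutions are weak $L^4$ solutions. Constants may depend on $N$ and on a bound $h_0$ for the coefficients. We shall often use the standard linear estimate
\begin{equation}\label{lin}
\|f\|_{C^{1/2}(B_{1/2})}\le C\|f\|_{L^2(B)}\qquad\text{if }|Df|\le|f|\text{ on }B.
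\end{equation}

\begin{lem}\label{reg}
There is $\varepsilon_0>0$ with the following properties. A solution of \eqref{eq} with $E(f;B)\le\varepsilon_0$ satisfies $\|f\|_{C^{1/2}(B_{1/2})}\le C\|f\|_{L^4(B)}$. A nonzero solution in $L^4(\C)$ has $E(f)\ge\varepsilon_0$.
\end{lem}

\begin{proof}
Write $Df=Vf$ with a matrix $V$ such that $|V|\le h_0|f|^2$, extended by zero outside $B$. For a cut-off function $\chi$ we have
$$\chi f=\cC(V\chi f)+\cC(fD\chi).$$
By the Hardy--Littlewood--Sobolev inequality, $u\mapsto\cC(Vu)$ has norm at most $C\|V\|_2\le\frac12$ on both $L^4(\C)$ and $L^{12}(\C)$. Hence $\|\chi f\|_{12}\le C\|f\|_4$. The $W^{1,4}$ estimate for $D$ now gives the first claim. On $\C$ we have $f=\cC(Df)$, so $\|f\|_4\le C\|f\|_4^3$.
\end{proof}

An $L^4$ solution on $B\setminus\{0\}$ is a solution on $B$, because $r^{-1}\int_{B_r}|f|\to0$. Thus solutions in $L^4(\C)$ with a constant coefficient extend to $\mathbb S^2$.

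\begin{pro}\label{local}
Let $Df_m=P_m(f_m)$ on $B$, where $E(f_m)\le\Lambda$ and $P_m\to P$ locally uniformly. Along a subsequence, $f_m$ converges weakly to a solution $f$, and
$$|f_m|^4\,dx\,dy\rightharpoonup|f|^4\,dx\,dy+\sum_kE(\xi_k)\,\delta_{p_k}.$$
The sum is finite. Each $\xi_k$ is a nonzero solution on $\mathbb S^2$ with coefficient $P(p_k)$, and is a weak limit of rescalings $r_m^{1/2}f_m(x_m+r_mz)$ with $x_m\to p_k$, $r_m\to0$.
\end{pro}

\begin{proof}
The sequence is bounded in $W^{1,4/3}_{\rm loc}$. So a subsequence converges a.e.\ and in $L^3_{\rm loc}$ to a solution $f$. By Lemma \ref{reg} we may assume that the convergence is locally uniform off a finite set. Let $p$ be a point of this set. Put $u_m=\chi(f_m-f)$, where $\chi=1$ near $p$ and the support of $\chi$ contains no other such point.

For $u\in L^4(\C)$ let $A$ be the supremum over all disks of $r^{1/2}|u_{B_r(x)}|$, where $u_{B_r(x)}$ is the mean. Then $|u|\le Ar^{-1/2}+Cr\mathcal M|\nabla u|$ for all $r$, with $\mathcal M$ the maximal operator. Optimizing in $r$ gives
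$$\int|u|^4\le CA^{8/3}\int|\nabla u|^{4/3}.$$
So if $u_m\not\to0$ in $L^4$, some rescalings of $u_m$ have a weak limit $\xi\ne0$ along a subsequence. Necessarily $r_m\to0$ and $x_m\to p$. Hence $\xi$ is also the limit of the rescaled $f_m$, and $E(\xi)\ge\varepsilon_0$.

Subtract from $u_m$ the copy of $\xi$ at this scale. The remainder still has bounded gradient in $L^{4/3}$. By the Brezis--Lieb lemma \cite{BL}, its limiting energy is smaller by $E(\xi)$. Repeat the argument with the remainder. Its earlier rescalings tend weakly to zero, so the next rescaling diverges from all earlier ones. The next limit is therefore again a limit of rescalings of $u_m$. After at most $\Lambda/\varepsilon_0$ steps the remainder tends to zero in $L^4$. A last application of the Brezis--Lieb lemma, to $\chi f_m$, finishes the proof.
\end{proof}

\section{Neck estimate}

Let $S^1=\R/2\pi\Z$, and use the coordinate $w=t+i\theta$ on $\R\times S^1$. A section $f\sqrt{dw}$ has $f$ periodic in $\theta$ for the \emph{Ramond} spin structure, and antiperiodic for the \emph{Neveu--Schwarz} structure. In the first case let $a(t)$ be the mean of $f(t,\cdot)$. In the second case put $a=0$. We write
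$$f^\perp=f-a,\qquad \|f(t)\|^2=\frac1{2\pi}\int_0^{2\pi}|f(t,\theta)|^2d\theta.$$
On the Fourier mode $e^{ik\theta}$, the operator $D$ acts as $\partial_t-k$.

\begin{thm}[Neck estimate]\label{neck}
Suppose that $P^0\in\cP$ is not recurrent. There are $\delta_0,C>0$ with the following property. If $I$ is a compact interval and $f$ solves \eqref{eq} near the Ramond cylinder $I\times S^1$, with
\begin{equation}\label{small}
|P-P^0|\le\delta_0,\qquad|f|\le\delta_0\qquad\text{on }I\times S^1,
\end{equation}
then $E(f;I\times S^1)\le C\sup_{I\times S^1}|f|^2$.
\end{thm}

The proof rests on two lemmas. The first limits the time that an $\e$-orbit can take to return to a given direction.

\begin{lem}\label{ode}
Suppose that $P^0$ has no closed $2\e$-orbit. There are $\gamma,C>0$ such that every $\e$-orbit $a$ has the following properties, where $\omega=a/|a|$. If $t_1<t_2$ and $|\omega(t_1)-\omega(t_2)|\le\gamma$, then
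\begin{equation}\label{return}
\int_{t_1}^{t_2}|a|^2dt\le1+\frac2\e\left|\log\frac{|a(t_2)|}{|a(t_1)|}\right|.
\end{equation}
Moreover, $\int|a|^4dt\le C\sup|a|^2$.
\end{lem}

\begin{proof}
Use the time $s$ given by $ds=|a|^2dt$. Then \eqref{orbit} reads $|a'-F(a)|\le\e|a|$, where $F(a)=P^0(a)/|a|^2$ is Lipschitz and positively homogeneous of degree one.

Suppose that \eqref{return} fails, and let $\ell$ be the logarithm in it. Then $s_2-s_1>1$ and $|\ell|/(s_2-s_1)<\e/2$. The curve
$$b(s)=e^{-\ell(s-s_1)/(s_2-s_1)}a(s)$$
satisfies $|b'-F(b)|\le\frac32\e|b|$ and $|b(s_1)-b(s_2)|\le\gamma|b(s_2)|$. On $[s_2-1,s_2]$, $|b|$ is comparable to $|b(s_2)|$. Close the curve by adding $(s-s_2+1)_+(b(s_1)-b(s_2))$. This term and its derivative are at most $C\gamma|b|$. For small $\gamma$, changing time back gives a closed $2\e$-orbit, which is a contradiction.

Now cover the unit sphere by $\nu$ sets of diameter at most $\gamma$. Fix one of them and an integer $k\ge0$. Consider the times $s$ at which $\omega$ lies in this set and $e^{-k-1}<|a|/\sup|a|\le e^{-k}$. By \eqref{return} they form a set of diameter at most $1+2/\e$. Therefore
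$$\int|a|^4dt=\int|a|^2ds\le\nu\Big(1+\frac2\e\Big)\sum_{k\ge0}e^{-2k}\,\sup|a|^2,$$
as claimed.
\end{proof}

\begin{lem}\label{modes}
For every $P^0\in\cP$ and $\e>0$ there are $\delta_0,C>0$ with the following property. For each solution on a Ramond cylinder satisfying \eqref{small}, there is an interval $J\subset I$, possibly empty, such that
\begin{itemize}
\item[(i)] $a|_J$ is an $\e$-orbit of $P^0$, and $|f|\le C|a|$ on $J\times S^1$;
\item[(ii)] $\|f(t)\|\le Ce^{-\dist(t,\partial I)/2}\sup|f|$ for $t\in I\setminus J$.
\end{itemize}
\end{lem}

\begin{proof}
Let $x(t)$ and $y(t)$ be the norms of the parts of $f(t)$ with $k<0$ and with $k>0$, and let $z=|a|$. Fix $\beta\in(0,\frac12]$. Take $\delta_0$ so small that $|Df|\le\kappa|f|$ with $\kappa=\beta/6$. Almost everywhere,
$$x'\le-x+\kappa\|f\|,\qquad y'\ge y-\kappa\|f\|,\qquad|z'|\le\kappa\|f\|.$$
On $I_-=\{x>\beta(y+z)\}$ we have $\|f\|\le2x/\beta$. Hence $x'\le-2x/3$ and $(x-\beta(y+z))'\le0$ there. It follows that $I_-$ is an initial interval of $I$ and that (ii) holds on it. In the same way, $I_+=\{y>\beta(x+z)\}$ is a final interval on which (ii) holds.

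On the remaining interval $I_0$ we have $x+y\le4\beta z$. So $\|f\|\le3z$ and $|z'|\le z$ there. Each endpoint of $I_0$ lies in $\partial I$ or in the closure of $I_-\cup I_+$. Therefore (ii) also holds at the points of $I_0$ within distance $1$ of these endpoints.

If $z$ vanishes somewhere on $I_0$, then $f=0$ on $I_0\times S^1$, and we take $J=\emptyset$. Otherwise put $J=\{t\in I_0:\dist(t,\partial I_0)\ge1\}$. By \eqref{lin}, $|f|\le C_1z$ on $J\times S^1$, with $C_1$ independent of $\beta$. Averaging \eqref{eq} over circles gives, on $J$,
$$|\dot a-P^0(a)|\le C_2\big(\delta_0z^3+z^2\|f^\perp\|\big)\le C_2(\delta_0+4\beta)|a|^3,$$
where $C_2$ is also independent of $\beta$. Choose first $\beta$ and then $\delta_0$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{neck}]
Take $\e$ as in Lemma \ref{ode} and apply Lemma \ref{modes}. The energy over $I\setminus J$ is at most $C\sup|f|^4$. The energy over $J$ is at most $C\int_J|a|^4\le C\sup|f|^2$.
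\end{proof}

\section{Energy identity}

Let $M_m$ be closed connected spin Riemann surfaces of bounded genus. After passing to a subsequence, they carry conformal metrics $g_m$ with the following properties. There are disjoint flat \emph{necks} $[0,T^j_m]\times S^1$, $j=1,\dots,q$, with $T^j_m\to\infty$. For every $R$, the complement of the cylinders $(R,T^j_m-R)\times S^1$ converges smoothly, together with its spin structure. These limits exhaust a complete spin surface $X$, possibly disconnected, with $2q$ flat cylindrical ends. In genus at least two this follows from the compactness theorem for hyperbolic surfaces and the collar lemma \cite[Chapter IV]{Hu}. For spheres and tori it is elementary. Each neck corresponds to a node, and is of Ramond or of Neveu--Schwarz type. We fix such a sequence.

Continuous coefficients $P_m:M_m\to\cP$ are \emph{admissible} if they converge locally uniformly on $X$ and there are $P^j\in\cP$ such that
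$$\lim_{R\to\infty}\limsup_{m\to\infty}\sup_{[R,T^j_m-R]\times S^1}|P_m-P^j|=0.$$
In other words, they converge uniformly to a continuous function on the nodal surface, whose value at the $j$-th node is $P^j$.

A \emph{bubble} is a nonzero weak limit of rescalings as in Proposition \ref{local}, or of translates $f_m(t_m+t,\theta)$ along a neck with $t_m\to\infty$ and $T^j_m-t_m\to\infty$. It is a solution on $\mathbb S^2$ or on the Ramond cylinder. Indeed, the spin structure of the Neveu--Schwarz cylinder extends over both ends. We write $a^j_m(t)$ for the function $a$ of Section 3 associated with $f_m$ on the $j$-th neck.

\begin{thm}[Energy identity]\label{main}
{\rm(i)} Let $P_m$ be admissible, and let $Df_m=P_m(f_m)$ on $M_m$ with $E(f_m)\le\Lambda$. Along a subsequence, $f_m$ converges weakly to a solution $f$ on $X$, and its at most countably many bubbles $\xi_k$ satisfy
\begin{equation}\label{identity}
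\lim_{m\to\infty}E(f_m)=E(f)+\sum_kE(\xi_k)+\sum_{j=1}^q\cN_j,
\end{equation}
where
\begin{equation}\label{defect}
\cN_j=2\pi\lim_{\delta\to0}\limsup_{m\to\infty}\int_{\{|a^j_m|\le\delta\}}|a^j_m|^4\,dt.
\end{equation}

{\rm(ii)} Suppose that the $j$-th neck is of Neveu--Schwarz type, or that $P^j$ is not recurrent. Then $\cN_j=0$, and this neck produces only finitely many bubbles. If this is so for every $j$, the energy identity holds with finitely many bubbles.

{\rm(iii)} Conversely, suppose that the $j$-th neck is of Ramond type. Let $P^0$ be recurrent and let $E_0>0$. Then there are smooth admissible coefficients with $P^j=P^0$, and smooth solutions on $M_m$ with bounded energy, such that $\cN_j=E_0$ along every subsequence.
\end{thm}

\begin{proof}[Proof of {\rm(i)}]
We may assume that the energies of $M_m$ and of all necks converge. Fix a neck and omit the index $j$. Put $t^0_m=0$ and $t^1_m=T_m$. Given centers $t^0_m,\dots,t^K_m$, set
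\begin{align*}
Z_m(K,R)&=\{t\in[0,T_m]:|t-t^k_m|\ge R\text{ for all }k\le K\},\\
\mu_K&=\lim_{R\to\infty}\limsup_{m\to\infty}\sup_{t\in Z_m(K,R)}E(f_m;[t-1,t+1]\times S^1).
\end{align*}
If $\mu_K=0$ we stop, and limits in $K$ below refer to this last value. Otherwise pass to a subsequence and choose centers $t^{K+1}_m$ whose distance from the earlier ones tends to infinity and at which this local energy is at least $\mu_K/2$. Take a diagonal subsequence. Since $\sum\mu_K\le2\Lambda$, Lemma \ref{reg} gives
\begin{equation}\label{supzero}
\lim_{K\to\infty}\lim_{R\to\infty}\limsup_{m\to\infty}\sup_{Z_m(K,R)\times S^1}|f_m|=0.
\end{equation}
Apply Proposition \ref{local} in converging conformal charts, on $X$ and around each center. Let $m$, $R$ and $K$ tend to infinity in this order, with $R$ avoiding a countable set. The energy outside the sets $Z_m(K,R)\times S^1$ of all necks then tends to $E(f)+\sum E(\xi_k)$. By \eqref{supzero} there are no further bubbles. At most $\Lambda/\varepsilon_0$ of the bubbles are spheres.

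It remains to compute the energy over $Z=Z_m(K,R)$. On the nonzero modes of either cylinder, $D$ is inverted by convolution with
$$-\frac{\operatorname{sgn}t}{2\pi}\sum_{kt<0}e^{kw}.$$
For $|\theta|\le\pi$ this kernel is bounded by $Ce^{-|t|/2}(1+|w|^{-1})$, so it is integrable. Cutting off at the two ends of the neck, we obtain
$$\|f_m^\perp\|_{L^{4/3}([0,T_m]\times S^1)}\le C(\Lambda^{3/4}+\Lambda^{1/4}).$$
Together with \eqref{supzero}, this shows that $\int_{Z\times S^1}|f_m^\perp|^4$ tends to zero in the iterated limit. So the remaining energy is the iterated limit of $2\pi\int_Z|a_m|^4$. For a given $\delta$, the set $Z$ eventually lies in $\{|a_m|\le\delta\}$. For given $K$ and $R$, the part of $\{|a_m|\le\delta\}$ outside $Z$ contributes at most $2R(K+1)\delta^4$ to the integral. Hence this limit equals \eqref{defect}.
\end{proof}

\begin{proof}[Proof of {\rm(ii)}]
On a Neveu--Schwarz neck, $a_m=0$ and all bubbles are spheres. So consider a Ramond neck with $P^j$ not recurrent. Take $\e,\gamma,\nu,\delta_0$ as in Section 3 for $P^0=P^j$. By \eqref{supzero} there are $K_0,R_0$ such that \eqref{small} holds over $Z_m(K_0,R_0)$ for large $m$. This set consists of at most $K_0$ intervals. Apply Lemma \ref{modes} to each of them.

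A center $t^k_m$ with $k>K_0$ lies in one of these intervals, at a distance from its boundary that tends to infinity. There is a point $s^k_m$ within distance $1$ of it with $\liminf_m\|f_m(s^k_m)\|>0$. By Lemma \ref{modes}, $s^k_m$ belongs to the corresponding interval $J$ for large $m$, and $|a_m(s^k_m)|$ stays between two positive constants.

Suppose that $s^k_m$ and $s^l_m$, with $k\ne l$, lie in the same $J$. By \eqref{orbit}, $|a_m|^{-2}$ is uniformly Lipschitz on $J$. Since $|s^k_m-s^l_m|\to\infty$, the integral of $|a_m|^2$ between these points tends to infinity. The right side of \eqref{return} stays bounded. So for large $m$ the directions of $a_m$ at the two points differ by more than $\gamma$.

Consequently there are at most $\nu K_0$ centers with $k>K_0$. The selection therefore stops at some $K$, and there are finitely many bubbles. For large $R$ and $m$, Theorem \ref{neck} bounds the energy over $Z_m(K,R)$ by $CK\sup_{Z_m(K,R)\times S^1}|f_m|^2$. By \eqref{supzero}, $\cN_j=0$.
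\end{proof}

For the converse we turn approximate solutions into exact ones. Let $f$ be a smooth section without zeros, and let $\tilde P$ be a smooth coefficient. Put $L_f(a)=|f|^{-2}\sum_ia^i\bar f^i$ and
\begin{equation}\label{correct}
P(a)=\tilde P(a)+L_f(a)\,\overline{L_f(a)}^{\,2}\,\big(Df-\tilde P(f)\big).
\end{equation}
This defines a smooth map into $\cP$ that does not depend on the coordinate. It satisfies $Df=P(f)$ and $|P-\tilde P|=|Df-\tilde P(f)|/|f|^3$.

\begin{proof}[Proof of {\rm(iii)}]
Write $T=T^j_m$. By mollification, $P^0$ has smooth periodic $\e$-orbits for every $\e$. We choose a sequence of them, with $\e\to0$, whose directions at $t=0$ converge to some $\omega$.

If $a(t)$ is an $\e$-orbit, so is $\lambda^{1/2}a(\lambda t)$. The values of $\lambda$ that are integer multiples of the period of $a$ divided by $T$ make it $T$-periodic. Its energy on $[0,T]\times S^1$ is then a fixed multiple of $\lambda^2T$. Take $\lambda$ of order $T^{-1/2}$, and let $\e=\e_m$ tend to zero slowly. We obtain $T$-periodic $\e_m$-orbits $a_m$ with
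\begin{equation}\label{am}
T^{-1/3}\le|a_m|\le T^{-1/5},\qquad2\pi\int_0^T|a_m|^4\to E_0,\qquad\frac{a_m(0)}{|a_m(0)|}\to\omega.
\end{equation}

We now attach $a_m$ to the rest of the surface. Choose $b\in\C^N$ linearly independent of $\omega$, and put $h=a_m+be^{-w}$. For $t\le\log T$ we have $|a_m(t)-a_m(0)|=o(|a_m(0)|)$. For $t\ge\log T$ we have $e^{-t}=o(|a_m|)$. Thus $|h|\ge c(|a_m|+e^{-t})$. Expand
$$P^0(h)-P^0(a_m)=\sum c_{rs}(a_m)\,e^{-rw-s\bar w},$$
where $0\le r\le1$, $0\le s\le2$, $(r,s)\ne(0,0)$, and $c_{rs}$ is a homogeneous polynomial of degree $3-r-s$ in $a_m,\bar a_m$. Put
$$v=c_{10}(a_m)\,te^{-w}-\sum_{s\ge1}\frac{c_{rs}(a_m)}{2s}\,e^{-rw-s\bar w}.$$
Since $|\dot a_m|\le C|a_m|^3$,
$$|v|\le C(1+t)e^{-t}|h|^2,\qquad|Dv-P^0(h)+P^0(a_m)|\le C(1+t)e^{-t}|a_m|^3.$$
So there is $t_0$, independent of $m$, such that for $t\ge t_0$ the section $f_m=h+v$ has no zeros and
\begin{equation}\label{approx}
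|Df_m-P^0(f_m)|\le C\big(\e_m+(1+t)e^{-t}\big)|f_m|^3.
\end{equation}
Cut off $be^{-w}+v$ on $[T/3,T/3+1]$. This adds an error $O(Te^{-T/3})=o(|a_m|^3)$. Do the same at the other end, with $be^{w-T}$ in place of $be^{-w}$.

On every other neck, of length $T'$ say, take $f_m=be^{-\alpha w}+\omega e^{\alpha(w-T')}$, with $\alpha=1$ or $\frac12$ according to its type. This section is holomorphic and has no zeros.

On the ends of $X$, these sections converge in $C^1_{\rm loc}$ to a smooth section without zeros. Since $N\ge2$, general position lets us extend it to $X$ without zeros. Transplanting the extension to $M_m$ and patching, we obtain global sections $f_m$ without zeros that converge in $C^1_{\rm loc}(X)$.

Apply \eqref{correct} with a fixed smooth $\tilde P$ that equals $P^0$ on the $j$-th neck and $0$ on the others. By \eqref{approx} the resulting coefficients are admissible, with $P^j=P^0$. The energies are bounded. On the $j$-th neck, $f_m-a_m$ decays exponentially with the distance from the ends, uniformly in $m$. So \eqref{am} and \eqref{defect} give $\cN_j=E_0$.
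\end{proof}

\begin{cor}\label{const}
Let $P^0\in\cP$. The energy identity holds for all sequences of solutions with bounded genus, bounded energy and $\sup|P_m-P^0|\to0$ if and only if $P^0$ is not recurrent.
\end{cor}

\begin{proof}
One direction is part (ii). For the other, regard the curves \eqref{am} as sections $a_m\sqrt{dw}$ on the tori $\C/(T\Z+2\pi i\Z)$, and use \eqref{correct} with $\tilde P=P^0$. These sections tend to zero uniformly, so there is neither a nonzero limit nor a bubble. Their energy tends to $E_0$.
\end{proof}

\section{Energy loss theorem}

In this section the coefficients of \eqref{dirac} are constant and do not depend on $m$. Let $\cH:(\C^2)^n\to(\C^2)^n$ be the right side of \eqref{dirac}. We call the equation \emph{variational} if $\cH$ is the gradient of a real function. This holds for $\D\psi=|\psi|^2\psi$, and whenever $H$ is a curvature tensor.

\begin{thm}[Energy loss]\label{loss}
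Suppose that \eqref{dirac} is variational and $\cH\not\equiv0$. Let $(M_m,g_m)$ be any sequence as in Section 4 with at least one Ramond neck. Then for every $E_0>0$ there are solutions $\psi_m$ on $M_m$ with
$$E(\psi_m)\to E_0,\qquad\sup_{M_m}|\psi_m|_{g_m}\to0.$$
In particular, the energy identity holds for all sequences of solutions on $M_m$ with bounded energy if and only if every neck is of Neveu--Schwarz type.
\end{thm}

We shall solve a truncated equation and then show that the truncation is inactive. The second step uses the following Liouville theorem. Harmonic spinors on the limit surface are allowed.

\begin{lem}\label{liou}
Let $Y$ be a complete spin surface that, outside a compact set, consists of finitely many flat ends $[0,\infty)\times S^1$. There is $\kappa_0>0$ such that for $0<\kappa\le\kappa_0$, the only solution of
$$\D\psi=\min(|\psi|^2,\kappa)\,\psi$$
that tends to zero at infinity is $\psi=0$.
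\end{lem}

\begin{proof}
On an end, the equation reads $Df=F(f)$, where
$$F(u,v)=\min(|u|^2+|v|^2,\kappa)\,(\bar v,-\bar u).$$
The map $F$ is $3\kappa$-Lipschitz, and $\re\la F(a),a\ra=0$. In particular,
$$\|Df^\perp\|\le\|F(f)-F(a)\|\le3\kappa\|f^\perp\|.$$
With $x,y$ as in Lemma \ref{modes}, we get for either spin structure
$$x'\le-\tfrac12x+3\kappa(x+y),\qquad y'\ge\tfrac12y-3\kappa(x+y).$$
Let $\kappa\le1/24$. Then $y-x$ is nondecreasing and tends to zero. Hence $y\le x$, and so $x'\le-x/4$. Also $\big|\frac d{dt}|a|\big|\le3\kappa\|f^\perp\|$, which we integrate from infinity. Using \eqref{lin}, we conclude that
\begin{equation}\label{decay}
|\psi|\le Ce^{-t/4}\sup_Y|\psi|
\end{equation}
on every end, with $C$ independent of $\kappa$.

Suppose that there are nonzero solutions $\psi_k$ with $\kappa_k\to0$. Put $s_k=\sup|\psi_k|$ and $u_k=\psi_k/s_k$. By \eqref{lin} and \eqref{decay}, a subsequence converges uniformly to a harmonic spinor $u\ne0$ with exponential decay. Green's formula gives $\int\la\D u_k,u\ra=0$. This means that
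$$\int\rho_k\la u_k,u\ra=0,\qquad\text{where }\rho_k=\frac{\min(s_k^2|u_k|^2,\kappa_k)}{\min(s_k^2,\kappa_k)}.$$
Since $|u_k|^2\le\rho_k\le1$, we obtain
$$0\ge\int|u_k|^2|u|^2-\|u_k-u\|_\infty\|u\|_1.$$
The right side tends to $\int|u|^4>0$, which is a contradiction.
\end{proof}

For $\delta>0$ define $G$ by $G(0)=0$ and $G'(r)=\frac43\max(r^{1/3},r/\delta^2)$. It is convex, it equals $r^{4/3}$ for $r\le\delta^3$, and
\begin{equation}\label{G}
\tfrac23\delta^{-2}r^2\le G(r)\le r^{4/3}+\delta^{-2}r^2,\qquad\tfrac43G\le rG'\le2G.
\end{equation}
We write $(\phi,\psi)=\re\int\la\phi,\psi\ra$.

\begin{lem}\label{exist}
Let $0<c'<c$ and $5\delta^2<c-c'$. There is $L$ with the following property. On every closed spin surface that contains a flat Ramond cylinder $[-L,2L]\times S^1$, there are a spinor $\psi$ and a number $\lambda>0$ such that $\phi=\min(|\psi|^2,\delta^2)\psi$ satisfies
$$\D\psi=\lambda\phi,\qquad\int G(|\phi|)=1,\qquad1\le(\phi,\psi)\le\frac32,\qquad c'\le\frac{(\phi,\psi)}\lambda\le c.$$
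\end{lem}

\begin{proof}
Let $V$ be the orthogonal complement of $\ker\D$ in $L^2$. On $V$ put $Q(\phi)=(\D^{-1}\phi,\phi)$. For $\chi\in W^{1,2}$,
\begin{equation}\label{Q}
Q(\phi+\D\chi)=Q(\phi)+2(\phi,\chi)+(\D\chi,\chi).
\end{equation}
Define the norm $\|\phi\|_G$ by $\int G(|\phi|/\|\phi\|_G)=1$. It is equivalent to the $L^2$ norm, it is $C^1$ away from zero, and $\|\phi\|_2^2\le\frac32\delta^2\|\phi\|_G^2$. Consider the even functional $\mathcal R=Q/\|\cdot\|_G^2$, which is homogeneous of degree zero.

Let $\|\phi\|_G=1$ and put $\psi=\max(|\phi|^{-2/3},\delta^{-2})\phi$. Then $\phi=\min(|\psi|^2,\delta^2)\psi$, and $1\le(\phi,\psi)\le\frac32$ by \eqref{G}. With $\Pi$ the projection onto $V$,
$$\tfrac12\nabla\mathcal R(\phi)=\D^{-1}\phi-\frac{Q(\phi)}{(\phi,\psi)}\,\Pi\psi.$$
So it suffices to find a critical value of $\mathcal R$ in $[c',c]$.

The Palais--Smale condition holds at positive levels. Indeed, $\D^{-1}$ is compact, so $\Pi\psi_k$ converges along a subsequence of any Palais--Smale sequence. Then $\phi_k$ converges too, because
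$$(\Pi\psi_k-\Pi\psi_l,\phi_k-\phi_l)=(\psi_k-\psi_l,\phi_k-\phi_l)\ge\tfrac13\delta^{-2}\|\phi_k-\phi_l\|_2^2.$$

Let $A_c=\{\phi\in V:\|\phi\|_G=1,\ Q(\phi)\ge c\}$. We claim that \emph{for large $L$, the set $A_c$ is nonempty and can be contracted to a point inside $A_{c'}$}. Fix $\eta>0$ with
$$c-5\delta^2\ge c'\big((1+\eta)^2+\eta\big)^2.$$
By normalization, it is enough to contract $A_c$ within the set where $Q\ge c-5\delta^2$ and $\|\cdot\|_G\le(1+\eta)^2+\eta$. We do this in three steps. Put $I=[0,L]$ and $e_1=\partial_t$.

\emph{Step 1: averaging over circles.} For $\phi\in A_c$, let $\phi^\perp$ be $\phi$ minus its circle means on $I\times S^1$, and zero elsewhere. Let $\chi$ be the $L^2$ solution of $\D\chi=\phi^\perp$ on $\R\times S^1$ with vanishing circle means. Then $\|\chi\|_2\le\|\phi^\perp\|_2\le\|\phi\|_2$, and $\|\chi(t)\|\le e^{-\dist(t,I)}\|\phi\|_2$.

Let $\zeta(t)$ be a cut-off function supported in $(-L,2L)$, equal to $1$ on $[1-L,2L-1]$, with $|\zeta'|\le2$. We have $\D(\zeta\chi)=\phi^\perp+\zeta'e_1\cdot\chi$. For large $L$, the last term has $G$-norm at most $\eta$, by \eqref{G}. Follow the path $\phi-s\D(\zeta\chi)$, $0\le s\le1$. Jensen's inequality gives $\|\cdot\|_G\le1+\eta$ along it. By \eqref{Q} and the skew symmetry of $e_1$, we have $Q\ge c-3\|\phi\|_2^2\ge c-5\delta^2$ along it. At the end, the spinor is a function $b(t)$ on $I\times S^1$.

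\emph{Step 2: opening a gap.} Extend $b$ by zero. On $I\times S^1$ replace $b(t)$ by $\mu b(\mu t)$, where $\mu$ runs from $1$ to $1+\eta$. Put $B_\mu(t)=-e_1\cdot\int_0^{\mu t}b$. The replacement adds $\D(B_\mu-B_1)$, and $B_\mu-B_1$ vanishes at both ends of $I$. So we stay in $V$. By \eqref{Q}, $Q$ changes by
$$\re\int_{I\times S^1}\big(\la e_1\cdot\dot B_\mu,B_\mu\ra-\la e_1\cdot\dot B_1,B_1\ra\big),$$
which is zero by a change of variable. The $G$-norm grows at most by the factor $\mu$. The resulting spinor $\tilde\phi$ vanishes over $I'=[L/(1+\eta),L]$.

\emph{Step 3: moving to a fixed spinor in the gap.} Choose $\beta\in C_c^\infty((0,1),\C^2)$ with $(\D\beta,\beta)>0$ and $\|\D\beta\|_{4/3}=\eta$ on the cylinder. A real cut-off function times $e^{-te_1}\beta_0$ will do. Let $\ell=|I'|$, and let $\phi_*$ be $\D(\ell^{1/4}\beta(t/\ell))$, translated into $I'\times S^1$. Then
$$\|\phi_*\|_{4/3}=\eta,\qquad\sup|\phi_*|=O(\ell^{-3/4}),\qquad Q(\phi_*)=\ell^{1/2}(\D\beta,\beta).$$
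So for large $L$ we have $\|\phi_*\|_G=\eta$, $Q(\phi_*)\ge c$ and $\phi_*/\eta\in A_c$. By \eqref{Q}, $Q(r\tilde\phi+s\phi_*)=r^2Q(\tilde\phi)+s^2Q(\phi_*)$. First raise $s$ from $0$ to $1$ with $r=1$. Then lower $r$ to $0$. All three homotopies are continuous in $L^2$, and the claim follows.

Suppose now that $[c',c]$ contains no critical value. The equivariant deformation lemma \cite[Chapter II]{St}, applied to $\mathcal R$ on the unit sphere of $V$, gives an odd continuous map $A_{c'}\to A_c$. By the claim, an odd map $S^k\to A_c$ extends to a map of a hemisphere of $S^{k+1}$ into $A_{c'}$. By reflection it extends to an odd map $S^{k+1}\to A_{c'}$. By induction there are odd maps $S^k\to A_c$ for all $k$.

On the other hand, let $V_0$ be the finite dimensional span of the eigenspinors with eigenvalues in $(0,2\delta^2/c]$. If $\phi\perp V_0$ and $\|\phi\|_G=1$, then $Q(\phi)\le\frac34c$. So the projection onto $V_0$ has no zero on $A_c$. This contradicts the Borsuk--Ulam theorem.
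\end{proof}

\begin{proof}[Proof of Theorem \ref{loss}]
We first treat $\D\psi=|\psi|^2\psi$. Let $c=E_0^{-1/2}$ and $0<c'<c$. Choose $\kappa_0\le1$ so that Lemma \ref{liou} applies to $X$ and to both infinite cylinders. Fix $\delta$ with $5\delta^2<c-c'$ and $3\delta^2/(2c')\le\kappa_0$. For large $m$, Lemma \ref{exist} gives $\psi_m$ and $\lambda_m\in[1/c,3/(2c')]$ with
$$\D\psi_m=\lambda_m\min(|\psi_m|^2,\delta^2)\psi_m,\qquad\int\min(|\psi_m|^4,\delta^2|\psi_m|^2)\le\tfrac32.$$
The metrics $g_m$ have uniformly bounded geometry. By \eqref{lin}, the $\psi_m$ are therefore uniformly bounded in $C^{1/2}$.

Suppose that $|\psi_m(x_m)|$ stays away from zero along a subsequence. Take a limit with base points $x_m$, and let $\lambda=\lim\lambda_m$. We obtain a nonzero solution $\psi$ on $X$ or on a cylinder. It is uniformly continuous and satisfies the same integral bound, so it tends to zero at infinity. Then $\sqrt\lambda\,\psi$ contradicts Lemma \ref{liou} with $\kappa=\lambda\delta^2$.

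Hence $\sup|\psi_m|\to0$. For large $m$ the truncation is inactive, and $(\phi_m,\psi_m)=\int|\psi_m|^4=\int G(|\phi_m|)=1$. So $\sqrt{\lambda_m}\,\psi_m$ solves $\D\psi=|\psi|^2\psi$, and its energy is $\lambda_m^2\in[c^{-2},c'^{-2}]$. Letting $c'$ tend to $c$ slowly with $m$ proves the theorem for this equation. By scaling, and by changing the sign of $\psi_1$, it follows for $\D\varphi=\mu|\varphi|^2\varphi$ with any real $\mu\ne0$.

In general, $\cH$ is the gradient of a nonzero homogeneous quartic. An extremum of this quartic on the unit sphere, with nonzero value, is a point $p=(\alpha^i,\beta^i)_{i\le n}$ with $\cH(p)=\mu p$ for some real $\mu\ne0$. The map $\mathcal J(\varphi_1,\varphi_2)=(\bar\varphi_2,-\bar\varphi_1)$ is globally defined and commutes with $\D$. The spinors $\varphi$ and $\mathcal J\varphi$ are orthogonal and have the same length. So
$$\psi^i=\alpha^i\varphi+\beta^i\mathcal J\varphi$$
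satisfies $|\psi|=|\varphi|$ and $\cH(\psi)=\mu|\varphi|^2\psi$. It solves \eqref{dirac} whenever $\D\varphi=\mu|\varphi|^2\varphi$. The last assertion of the theorem now follows from Theorem \ref{main}(ii).
\end{proof}

\section{Surfaces of unbounded genus}

We call $P\in\cP$ \emph{definite} if there is a symmetric complex bilinear form $\mathfrak q$ such that $\re\mathfrak q(a,P(a))>0$ for all $a\ne0$.

\begin{thm}[Unbounded genus]\label{genus}
If $P^0$ is definite, then \eqref{eq} has no nonzero solution on any closed surface when $\sup|P-P^0|$ is small.

If $P^0$ is not definite and $E_0>0$, there are closed hyperbolic spin surfaces $M_m$ and smooth solutions of $Df_m=P_m(f_m)$ with
$$\sup|P_m-P^0|\to0,\qquad E(f_m)\to E_0,\qquad\sup|f_m|_{\rm hyp}\to0.$$
\end{thm}

In the second case, by the Schwarz lemma, the pull-backs of $f_m$ under arbitrary holomorphic maps $B\to M_m$ tend to zero locally uniformly. So all the energy is lost, whichever charts are used to look for bubbles.

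\begin{proof}
Stokes' theorem for the $1$-form $\mathfrak q(f,f)\,dz$ gives $\int\mathfrak q(f,P(f))=0$. This proves the first statement. Suppose now that $P^0$ is not definite, and fix $\e>0$.

\emph{Step 1: a balanced configuration.} Write $a\odot p=a\otimes p+p\otimes a$. By the separation theorem, $0$ lies in the convex hull of $\{a\odot P^0(a):|a|=1\}$. By homogeneity, there are finitely many nonzero vectors $a$ with $\sum a\odot P^0(a)=0$. Replace each pair $(a,P^0(a))$ by the $2N$ pairs $(a\pm b_i,P^0(a))$, where $b_1,\dots,b_N$ are small and generic. We obtain pairs $(a_j,p_j)$, $j=1,\dots,k$, with
$$\sum a_j\odot p_j=0,\qquad|p_j-P^0(a_j)|\le\e|a_j|^3.$$
The $a_j$ span $\C^N$ and are pairwise linearly independent.

Let $A$ and $\Phi$ be the matrices with columns $a_j$ and $p_j$, and let $R$ be a right inverse of $A$. Since $A\Phi^T$ is antisymmetric, so is
$$W=R\Phi-(R\Phi)^T+RA\Phi^TR^T.$$
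Moreover $AW=\Phi$, that is, $p_j=\sum_lW_{lj}a_l$. As $\dim\ker A\ge2$, we can make $W\ne0$ by adding $uv^T-vu^T$ with $u,v\in\ker A$. Join $j$ and $l$ by an edge when $W_{lj}\ne0$. We keep one component of this graph that contains an edge.

\emph{Step 2: gluing tori.} For each vertex $j$ take a flat torus $Y_j$ of area one, with the spin structure $\sqrt{dz}$. Mark a point $x_{jl}$ on it for each edge at $j$. Since $p_j=\sum_lW_{lj}a_l$, we can solve
$$Dg_j=p_j-\sum_lW_{lj}a_l\,\delta_{x_{jl}}\qquad\text{on }Y_j.$$
Let $\sigma>0$ be small. For an edge, take flat coordinates $z,\tilde z$ on small disks of radius $r_0$ around $x_{jl},x_{lj}$, and put $\tau=-\sigma W_{lj}/2\pi$. On these disks,
\begin{align*}
a_j+\sigma g_j&=h+\sigma r,& h&=a_j+\tau a_l/z,\\
a_l+\sigma g_l&=\tilde h+\sigma\tilde r,&\tilde h&=a_l-\tau a_j/\tilde z,
\end{align*}
where $r,\tilde r$ are smooth, $Dr=p_j$ and $D\tilde r=p_l$. Remove the disks of radius $|\tau|^2/r_0$ and glue by
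$$z\tilde z=-\tau^2,\qquad\sqrt{d\tilde z}=\frac\tau z\sqrt{dz}.$$
This gives a closed spin surface $Y^\sigma$ of genus at least two, on which $h\sqrt{dz}=\tilde h\sqrt{d\tilde z}$. For $|z|\ge|\tau|$, the norm $|h|$ lies between two positive constants independent of $\sigma$.

Let $\chi$ be a cut-off function on $B_{r_0}$ that equals $1$ on $B_{r_0/2}$. Put
$$e=1_{\{|\tau|<|z|<|\tau|^{1/2}\}}P^0(h)-1_{\{|z|<|\tau|^{1/2}\}}\,p_j,\qquad v=r+\chi\,\cC e,$$
and define $\tilde v$ in the same way. The function $e$ is bounded and its support shrinks to a point. So $\cC e\to0$ uniformly as $\sigma\to0$. Also $v$ is holomorphic for $|z|<|\tau|$, and likewise for $\tilde v$. Define a section $u$ of class $W^{1,4}$ as $(a_j+\sigma g_j)\sqrt{dz}$ outside the disks, and as
$$\big(h+\sigma\chi(\tilde z)v(z)\big)\sqrt{dz}+\sigma\chi(z)\tilde v(\tilde z)\sqrt{d\tilde z}$$
on each handle.

Consider the part of $Y_j$ outside the disks $|z|<|\tau|$, in its flat coordinate. These parts cover $Y^\sigma$. Where $|z|<|\tau|^{1/2}$, we have $u=h+O(\sigma)$ and $Du=\sigma P^0(h)$. Elsewhere, $u=a_j+o(1)$ and $Du=\sigma(p_j+o(1))$. So for small $\sigma$, the section $f=\sqrt\sigma\,u$ has no zeros and
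$$|Df-P^0(f)|\le2\e|f|^3\quad\text{a.e.},\qquad|f|^2\le C\sigma.$$
After mollification the same holds with $3\e$. By \eqref{correct}, $f$ then solves \eqref{eq} with a smooth coefficient such that $|P-P^0|\le3\e$. Its energy is positive and tends to zero with $\sigma$.

\emph{Step 3: the hyperbolic norm.} Let $d_j\ge1$ be the number of edges at $j$. Solve $\Delta\varphi_j=\pi d_j-\pi\sum_l\delta_{x_{jl}}$ on $Y_j$, and put $\rho_j=e^{\varphi_j}|dz|$. This metric has curvature $-\pi d_je^{-2\varphi_j}$. Near $x_{jl}$ it is comparable to $|z|^{1/2}|dz/z|$. Let $\rho=\max(\rho_j,\rho_l)$ on the handles, and $\rho=\rho_j$ elsewhere.

On a handle, $\rho_j\ge\rho_l$ implies $|z|\ge c|\tau|$. So at every point, the continuous metric $\rho$ is supported from below by a smooth metric of curvature at most $-c\sigma$. By Ahlfors' lemma \cite{Ah}, the hyperbolic length element of $Y^\sigma$ is at least $\sqrt{c\sigma}\,\rho$. Therefore $|f|^2_{\rm hyp}\le C\sqrt\sigma$.

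Finally, lift $f$ to a connected unbranched cyclic cover of degree $\lfloor E_0/E(f)\rfloor$. This preserves the pointwise bounds, and the energy of the lift is within $E(f)$ of $E_0$. Take $\e=1/m$, and then $\sigma$ small enough.
\end{proof}

\section{Examples and related equations}

We begin with the equations for surfaces in $SU(2)$, $Nil$ and $\widetilde{SL_2}$ from \cite[(5.1)--(5.4)]{CJW}, with constant mean curvature $H$. For $(u,v)=(\psi_2,\bar\psi_1)$ they read
$$Du=V\bar v,\qquad Dv=-\bar U\bar u,$$
where $U$ and $V$ are linear in $|u|^2$ and $|v|^2$. On $|u|=|v|=1$ we have $V=\bar U=\gamma$, where $\gamma$ equals $-2H-2i$, $-2H$ and $-2H+\frac i2$ respectively. If $\gamma\ne0$, then
$$u=e^{i|\gamma|t},\qquad v=\frac{\gamma}{i|\gamma|}\,e^{-i|\gamma|t}$$
is a periodic orbit. If $\gamma=0$, there are stationary points. So all three nonlinearities are recurrent. Since these orbits are exact, the proof of Corollary \ref{const} shows that the unperturbed equations lose energy on degenerating tori.

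There is a simple test in the other direction. Suppose that $L$ is a positively homogeneous $C^1$ function on $\C^N\setminus\{0\}$ with $dL(a)P(a)>0$ everywhere. Then $L$ increases strictly along $\e$-orbits for small $\e$, so $P$ is not recurrent. This applies to every definite $P$, with $L=\re\mathfrak q(a,a)$. An example of type \eqref{dirac} with real coefficients is
$$\D\psi^1=|\psi|^2\psi^2,\qquad\D\psi^2=-|\psi|^2\psi^1,$$
for which $D(u^1v^2-u^2v^1)=|\psi|^4$. Note that Theorem \ref{main}(ii) restricts the coefficient only at the Ramond nodes. Elsewhere it is arbitrary.

The criteria of Corollary \ref{const} and Theorem \ref{genus} are different. For $N=2$ consider
$$P(u,v)=\big((|v|^2+i|u|^2)\,\bar v,\ (-|u|^2+i|v|^2)\,\bar u\big).$$
Since $P(1,0)=(0,-1)$ and $P(0,1)=(1,0)$, the values of $\mathfrak q(a,P(a))$ at these two points are opposite. So $P$ is not definite. Along its orbits,
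$$\frac d{dt}(uv)=|v|^4-|u|^4+2i|uv|^2.$$
Put
$$L=\operatorname{Im}(uv)+\eta\,\re(uv)\,\frac{|v|^2-|u|^2}{|u|^2+|v|^2}.$$
On the unit sphere, the first term has derivative $2|uv|^2$, and the second has derivative $\eta$ where $uv=0$. So $\dot L>0$ for small $\eta>0$, and $P$ is not recurrent. For coefficients converging uniformly to this $P$, the energy identity therefore holds along every sequence of bounded genus, whatever the types of the nodes, and it fails along suitable sequences of unbounded genus.

\end{document}
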